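\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}

\newcommand{\EAL}{\textsf{EAL}}
\newcommand{\LAL}{\textsf{LAL}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RB}{\mathcal{R}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\tr}{\mathrm{tree}}
\newcommand{\lin}{\multimap}
\newcommand{\bang}{{!}}
\newcommand{\eps}{\varepsilon}

\title{Light Logics and Lamping's Abstract Algorithm:\\ A Short Proof by Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baillot, Coppola and Dal Lago proved that Lamping's abstract algorithm normalises
the terms typable in Light (resp.\ Elementary) Affine Logic in polynomially
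(resp.\ elementarily) many steps at each fixed depth, and that it is sound and
complete for them. We give a short proof of this result, with second order, type
fixpoints, all depth-compatible labellings and all reduction orders. It rests on
one lemma about untyped graphs: termination, cost and result can be transferred
to a graph from the graph in which one of its parts has been doubled.
\end{abstract}

\section{Introduction}

\paragraph{Background and Motivations.}
A lambda-term typed in Elementary or Light Affine Logic (\EAL, \LAL)
\cite{Girard98,Asperti98} can be evaluated in two ways. Its proof-net can be
normalised level by level, whole boxes being copied at once, and the cost is then
easy to count. Alternatively one can erase the boxes and run the abstract, or
oracle-free, part of Lamping's algorithm \cite{Lamping90}, which copies one node
at a time. Baillot, Coppola and Dal Lago \cite{BCD} showed that the second method
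is correct and obeys bounds of the same kind as the first. Our aim is to prove
their theorem by simpler means.

The obstacle is that Lamping's algorithm does not simulate the copying of a box.
A fan that enters a box may stop halfway, wait for a substitution, and later copy
material that was never in the box.

\paragraph{Optimal Reduction and Light Logics.}
The proof in \cite{BCD} gives each node a weight by counting valid paths of the
context semantics. It needs a finiteness theorem for these paths, adapted from
\cite{BP01}, a strategy that copies only special boxes, and an induction on depth
to bound the paths lost at each step. Soundness goes through an order up to which
the semantics is preserved, and an analysis of head subterms. Guerrini and Solieri
\cite{GS17} later proved, for elementary and light linear logic, that the overhead
of sharing over proof-net reduction is at most quadratic. They compare costs along
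a syntactic simulation, in the tradition of \cite{GMM03}.

Our proof is also a syntactic comparison of costs. However, both sides of the
comparison are ordinary sharing graphs, and only one copying operation separates
them. The operation comes from the theory of interaction combinators, where it is
known that a fan duplicates any net free of cuts, vicious circles and fans of its
own kind \cite{Lafont97,Mazza09}. With the $\eta$-equation of Fern\'andez and
Mackie \cite{FM03}, this becomes an equation valid also for nets with cuts. What we
add is a quantitative form of that equation.

\paragraph{Contributions.}
\begin{itemize}
\item We prove a doubling lemma (Lemma~\ref{lem:main}) by inspecting four cases.
It involves no types or boxes, and no counting of paths.
\item We deduce the bounds of \cite{BCD} in explicit form. At fixed depth $d$, the
number of interactions is linear in the size of the proof-net plus the number of
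nodes copied by its level-by-level normalisation. The constant is $2^d$, so this
does not subsume \cite{GS17}.
\item The same lemma gives soundness and completeness. As read-back we use a
traversal in the style of \cite{Lamping90,GAL92}, in place of the queries of
\cite{BCD}.
\end{itemize}
We import only the Church--Rosser theorem and the standard fact that proof-net
reduction implements cut-elimination (Fact~\ref{fact:sr}).

\section{Soundness and Completeness in the General Case}

We follow the terminology of \cite{BCD}. Suppose given a set $\Theta$ of
lambda-terms, a rewriting relation on graphs, a translation assigning one or more
graphs to each term of $\Theta$, and a read-back function $\RB$ from graphs to
terms. Terms are taken up to renaming of bound variables.

\begin{definition}[Soundness and Completeness]
Let $t$ range over $\Theta$ and $G$ over the translations of $t$. The system is
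\emph{sound} if, whenever $G$ reduces to a normal form $H$, the term $\RB(H)$ is a
$\beta$-normal form of $t$. It is \emph{complete} if, whenever $t$ has a
$\beta$-normal form $u$, the graph $G$ reduces to a normal form $H$ with $\RB(H)=u$.
\end{definition}

\section{Type Assignment Systems and Proof-Nets}

The types of \EAL\ are
$A::=\alpha\mid A\lin A\mid\bang A\mid\forall\alpha.A\mid\mu\alpha.A$, and its
rules are in Figure~\ref{fig:rules}. In \LAL\ the rule $P_!$ is allowed only when
$\Gamma$ has at most one element. There is also a second modality $\S$, with a
rule $P_\S$ deriving $\S\Gamma,\bang\Delta\vdash t:\S A$ from
$\Gamma,\Delta\vdash t:A$.

\begin{figure}[t]
\small
\begin{gather*}
\frac{}{x:A\vdash x:A}\qquad
\frac{\Gamma\vdash t:A\quad\Delta,x:A\vdash u:B}{\Gamma,\Delta\vdash u\{t/x\}:B}\qquad
\frac{\Gamma\vdash t:B}{\Gamma,x:A\vdash t:B}\,W\\[5pt]
\frac{\Gamma,x:\bang A,y:\bang A\vdash t:B}{\Gamma,z:\bang A\vdash t\{z/x,z/y\}:B}\,X\qquad
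\frac{\Gamma\vdash t:A}{\bang\Gamma\vdash t:\bang A}\,P_!\\[5pt]
\frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:A\lin B}\,R_\lin\qquad
\frac{\Gamma\vdash t:A\quad\Delta,x:B\vdash u:C}
     {\Gamma,\Delta,y:A\lin B\vdash u\{yt/x\}:C}\,L_\lin\\[5pt]
\frac{\Gamma\vdash t:A\quad\alpha\notin FV(\Gamma)}{\Gamma\vdash t:\forall\alpha.A}\,R_\forall\qquad
\frac{\Gamma,x:A\{B/\alpha\}\vdash t:C}{\Gamma,x:\forall\alpha.A\vdash t:C}\,L_\forall\\[5pt]
\frac{\Gamma\vdash t:A\{\mu\alpha.A/\alpha\}}{\Gamma\vdash t:\mu\alpha.A}\,R_\mu\qquad
\frac{\Gamma,x:A\{\mu\alpha.A/\alpha\}\vdash t:B}{\Gamma,x:\mu\alpha.A\vdash t:B}\,L_\mu
\end{gather*}
\caption{Type assignment in \EAL.}\label{fig:rules}
\end{figure}

\paragraph{Proof-Nets.}
A derivation of $\Gamma\vdash t:A$ determines a proof-net $N$ in the usual way,
and we say that $N$ \emph{represents} $t$. The net has a free port for each
variable of $\Gamma$ and one, the \emph{root}, for $A$. An axiom is an edge, and
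the cut rule joins two edges. Rules $P_!$ and $P_\S$ put a box around the net,
with a \emph{main door} node on the root and a \emph{side door} node on each
hypothesis. Every other rule adds a node of the same name. Each node except $W$
has a \emph{principal} port, carrying the formula it introduces; its other ports
are \emph{auxiliary}. Edges are oriented as values flow, from hypotheses towards
the root.

The size $|N|$ is the number of nodes. The \emph{level} of a node, edge or box is
the number of boxes around it, and the \emph{depth} of $N$ is the largest level of
an edge. A \emph{cut} is an edge between two principal ports. By typing, each cut
can be fired by one of the following steps.
\begin{itemize}
\item A \emph{linear} step removes a pair $R_\lin/L_\lin$, $R_\forall/L_\forall$
or $R_\mu/L_\mu$ and joins the corresponding auxiliary edges.
\item A \emph{merging} step removes a main door and the side door facing it, and
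merges their boxes.
\item A \emph{contraction} step replaces an $X$ node and the $!$-box facing it by
two copies of the box, one on each auxiliary edge of the node. Corresponding side
doors of the copies are joined by new $X$ nodes.
\end{itemize}
As in \cite{BCD}, nothing is erased at $W$ nodes. Steps preserve levels, and the
new $X$ nodes of a contraction step have the level of the old one.

Each step is a key case of cut-elimination, and the permutations of rules that
expose this case change neither the net nor the term. This gives the following
standard fact (see \cite{Girard98,Asperti98}, and \cite{DLB06} for fixpoints).

\begin{fact}\label{fact:sr}
If $N$ represents $t$ and $N\to N'$, then $N'$ is a proof-net of the same logic
and represents a term $t'$ with $t\to_\beta^*t'$.
\end{fact}

\paragraph{Paths.}
The next remark applies to any graph with principal and auxiliary ports.

\begin{lemma}\label{lem:path}
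Suppose a path goes from a principal port to a principal port, and crosses each
intermediate node between its principal port and an auxiliary one. Then some edge
of the path joins two principal ports.
\end{lemma}
\begin{proof}
Take the first edge that arrives at a principal port.
\end{proof}

\paragraph{Complexity Bounds.}
We recall Girard's level-by-level count, with a proof, since we need it for nets
that keep their garbage. Put $f(x)=2x^2$ for \LAL\ and $f(x)=x\,2^{x+1}$ for \EAL,
and write $f^k$ for the $k$-th iterate of $f$.

\begin{proposition}[after Girard \cite{Girard98}]\label{prop:girard}
A proof-net $N$ of depth $d$ has a reduction
$N=N_0\to^*N_1\to^*\cdots\to^*N_{d+1}$ to a cut-free net, in which the round
$N_i\to^*N_{i+1}$ fires only cuts of level $i$. Let $s_i$ be the sum, over the
contraction steps of that round, of the size of the box copied. Then
$s_i\le f^{i+1}(|N|)$ and $s_d=0$.
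\end{proposition}
\begin{proof}
In round $i$, exhaust first the linear steps of level $i$, then the contraction
steps, then the merging steps. At level $i$, the second phase creates no linear
cut and the third creates no cut. Lower levels are unaffected. The first and third
phases shrink the net, so only the second needs counting. Let $n=|N_i|$.

For an edge $e$ of level $i$, put $m(e)=m(e_0)+m(e_1)$ if $e$ enters an $X$ node
with auxiliary edges $e_0,e_1$. Put $m(e)=m(e')$ if $e$ enters a side door of a
$!$-box with main edge $e'$, and $m(e)=1$ in all other cases. By induction on
derivations, there is no oriented cycle through $X$ nodes and boxes, so $m$ is
well defined. The \emph{multiplicity} of a box is the value of $m$ on its main
edge. At the start of the second phase it is at most $M=2^n$. In \LAL\ we can take
$M=n$: at most one edge enters each $X$ node or $!$-box, so the recursion meets
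each $X$ node at most once.

A contraction step divides the multiplicity of a box between its two copies and
changes no other multiplicity. Hence a box and its copies undergo fewer than $M$
such steps in all. Each step adds at most twice as many nodes as the box has,
doors included. The boxes of level $i$ are disjoint, so both $s_i$ and $|N_{i+1}|$
are at most $2Mn=f(n)$. Finally, there is no box of level $d$.
\end{proof}

\section{Lamping's Abstract Algorithm}

Fix a finite set of \emph{labels}, each with a \emph{level} in $\N$. A
\emph{sharing graph} consists of finitely many nodes joined by wires. Wires may
have free ends, called \emph{free ports}, or be closed loops. There are
\emph{erasers}, which have one port, and nodes with a principal port and auxiliary
ports $0$ and $1$. The latter are of kind $\lambda$ (with auxiliary ports variable
and body), $@$ (argument and result), or \emph{$a$-fan} for a label $a$. The level
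of a fan is that of its label, and $|G|$ is the number of nodes of $G$.

Write $\kappa(e;x_0,x_1)$ for a node of kind $\kappa$ with principal wire $e$ and
auxiliary wires $x_0,x_1$. A \emph{redex} is a pair
$\kappa(e;x_0,x_1),\ \kappa'(e;y_0,y_1)$ whose kinds are not both $\lambda$ or
both $@$. It is rewritten as follows.
\begin{itemize}
\item \emph{Annihilation}, for a pair $\lambda/@$ (a \emph{$\beta$-step}) or two
fans with the same label. Delete both nodes, and join $x_0$ to $y_0$ and $x_1$ to
$y_1$.
\item \emph{Commutation}, in all other cases. Replace the pair by
\[
\kappa'(x_0;z_{00},z_{01}),\quad\kappa'(x_1;z_{10},z_{11}),\quad
\kappa(y_0;z_{00},z_{10}),\quad\kappa(y_1;z_{01},z_{11}).
\]
\end{itemize}
These are the rules of \cite{BCD}; in particular erasers are inert. As in any
interaction system, the order of the steps does not matter.

\begin{lemma}[Lafont \cite{Lafont97}]\label{lem:order}
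Let $\rho$ be a reduction from $G$ to a normal form. Every reduction from $G$
extends to one that ends in the same normal form, written $\nf(G)$, and fires each
pair of kinds as many times as $\rho$ does.
\end{lemma}
\begin{proof}
Distinct redexes have no node in common, so a redex stays intact until it is
fired. Hence $\rho$ fires any given redex of $G$, and that step can be moved to the
front. Conclude by induction on the length of $\rho$.
\end{proof}

\paragraph{Translation.}
A labelling of the $X$ nodes of a proof-net $N$ is \emph{compatible with depths}
if nodes with the same label have the same level, which we take as the level of
the label. Labelling each node by its level and labelling all nodes differently
are both allowed. From now on every proof-net carries an arbitrary such labelling,
which its reducts inherit.

The graph $\T(N)$ is obtained by turning $R_\lin$, $L_\lin$, $X$ and $W$ nodes
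into $\lambda$, $@$, fans and erasers, forgetting the boxes, and replacing all
other nodes by wires. The translations of a term $t$ are the graphs $\T(N)$ with
$N$ representing $t$. If $N$ is cut-free then $\T(N)$ is normal, by
Lemma~\ref{lem:path}.

\paragraph{Doubling.}
We write $G=C[R]$ when $G$ is obtained by plugging all the free ports of a graph
$R$ into free ports of a graph $C$. The plugging points form the \emph{border}.
Both $C$ and $R$ may contain bare wires, so a wire of $G$ may cross the border
several times.

\begin{definition}[Doubling]
The graph $D_aR$ consists of two copies $R^0,R^1$ of $R$ and, for each free port
$p$ of $R$, an $a$-fan called a \emph{border fan}. Its auxiliary port $\eps$ is
joined to the copy of $p$ in $R^\eps$, and its principal port is the free port $p$
of $D_aR$.
\end{definition}

Comparing the definitions, a step $N\to N'$ of level $i$ translates in one of
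three ways.
\begin{itemize}
\item[(T1)] For a $\forall$, $\mu$ or merging step, $\T(N)=\T(N')$.
\item[(T2)] For a $\lin$ step, $\T(N)\to\T(N')$ by an annihilation.
\item[(T3)] For a contraction step with label $a$, write $\T(N)=C[R]$, where $R$
translates the contents of the box. All fans of $R$ have level greater than $i$.
Moreover $C[D_aR]\to\T(N')$ by an annihilation, between the fan of the fired $X$
node and the border fan at the main door.
\end{itemize}
So all that remains to be understood is the passage from $C[R]$ to $C[D_aR]$.

\section{Contexts and Unfolding}

This section serves only to keep track of results; the bounds do not depend on it.
We use the exponential part of the contexts of \cite{BCD}, with stacks coded by
integers as in \cite{Girard89}, so that a fan can always be crossed.

A \emph{context} is a map $\sigma$ from labels to $\N$. A token carries a context
along the wires. When it crosses an $a$-fan from auxiliary port $\eps$ to the
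principal port, the value $n$ of $\sigma(a)$ becomes $2n+\eps$. In the other
direction it applies the inverse of the bijection $(\eps,n)\mapsto2n+\eps$, which
also selects the exit port.

\begin{definition}[Unfolding]
The \emph{unfolding} $\U(G)$ has a copy $(v,\sigma)$ of each node $v$ of $G$ other
than a fan, and a copy $(p,\sigma)$ of each free port $p$, for every context
$\sigma$. Two of its ports $(x,\sigma)$ and $(y,\tau)$ are \emph{linked} if the
token leaving $x$ with $\sigma$ reaches $y$ with $\tau$, crossing only fans. We
write $G\approx H$ if $\U(G)$ and $\U(H)$ are isomorphic by a map fixing the free
ports.
\end{definition}

The links of $\U(C[R])$ are concatenations of links of $\U(C)$ and $\U(R)$. Thus
$R\approx R'$ implies $C[R]\approx C[R']$. A \emph{$\beta$-link} is a link between
the principal ports of a $\lambda$ and an $@$. By Lemma~\ref{lem:path}, the
unfolding of a normal graph has no $\beta$-link.

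\begin{lemma}\label{lem:unfold}\leavevmode
\begin{enumerate}
\item If $R$ has no $a$-fan, then $R\approx D_aR$.
\item If $G\to G'$ is not a $\beta$-step, then $G\approx G'$.
\item If $H$ is normal and $H\approx G\to^*G'$, then $H\approx G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Inside $R$ the value $\sigma(a)$ is neither read nor changed. The border fans
merely use its last bit to select a copy, and restore that bit on exit. So
$(v^\eps,\sigma[a\mapsto n])\mapsto(v,\sigma[a\mapsto2n+\eps])$ is an isomorphism.

(2) Annihilating two fans cancels a bijection against its inverse. Commuting an
$a$-fan with a node $v$ amounts to replacing $v$ by $D_av$ and then annihilating
two $a$-fans.

(3) Like $\U(H)$, the unfolding $\U(G)$ has no $\beta$-link. So the first step
from $G$ is not a $\beta$-step. Apply (2) and repeat.
\end{proof}

\section{Complexity}

A \emph{clash} is a redex made of two fans with the same level and different
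labels. A graph is \emph{tame} if it reduces to normal form without firing a clash.

\begin{definition}[Cost]
The \emph{$i$-cost} of a commutation is the number of nodes in its redex that are
not fans of level $i$. An annihilation costs $0$. For a tame graph $G$, let
$w_i(G)$ be the total $i$-cost of a reduction to normal form, and $c(G)$ the number
of commutations in it.
\end{definition}

By Lemma~\ref{lem:order}, these numbers do not depend on the reduction, and a tame
graph contains no clash. For the same reason, if $G\to G'$ does not fire a clash,
then $G$ is tame exactly when $G'$ is. In that case they have the same normal
form, and $w_i(G)-w_i(G')$ is the $i$-cost of the step. A commutation that is not a
clash costs $1$ or $2$, so
\begin{equation}\label{eq:cw}
c(G)\le w_i(G)\le2c(G).
\end{equation}

\begin{lemma}[Doubling]\label{lem:main}
Let $a$ be a label of level $i$, and let $R$ have no fan of level $i$. If
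$C[D_aR]$ is tame, then $C[R]$ is tame, and
\[
w_i(C[R])\le w_i(C[D_aR])+|R|,\qquad\nf(C[R])\approx\nf(C[D_aR]).
\]
\end{lemma}
\begin{proof}
Fix $K=\nf(C[D_aR])$, and now let $C$ and $R$ vary. A \emph{splitting} of a graph
$G$ is a decomposition $G=C[R]$ such that $R$ has no fan of level $i$ and the
\emph{double} $C[D_aR]$ is tame with normal form $K$. Its \emph{potential} is
\[
\Phi=w_i(C[D_aR])+|R|.
\]
We prove the following claim.
\begin{quote}\itshape
If $G$ has a splitting of potential $\Phi$ and $G\to G'$ is a step of $i$-cost
$k$, then this step does not fire a clash, and $G'$ has a splitting of potential
at most $\Phi-k$.
\end{quote}

Let $e$ be the principal wire of the redex. The border cuts $e$ into segments
lying alternately in $C$ and in $R$. We first move the border in two ways, which
give new splittings of $G$ with the same potential.
\begin{itemize}
\item[(a)] As long as some segment of $e$ in $C$ has both ends on the border, move
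it into $R$. On the double, this is the annihilation of two border fans.
\item[(b)] Suppose $e$ still crosses the border, and consider each node $u$ of the
redex that lies in $C$. In the double, $u$ forms a redex with a border fan. If $u$
is not a fan of level $i$, move $u$ and its segment of $e$ into $R$. On the double
this is a commutation of cost $1$, while $|R|$ grows by $1$. If $u$ is a fan of
level $i$, leave it in $C$. Its label is $a$, because the double has no clash.
\end{itemize}
Four cases remain.
\begin{enumerate}
\item \emph{The redex, including $e$, lies in $C$.} Fire it there. The double
makes the same step, which is therefore not a clash, and $\Phi$ drops by $k$.

\item \emph{The redex, including $e$, lies in $R$.} Fire it there; no new kind of
node appears in $R$. The double makes the same step twice, so it is not a clash.
For an annihilation, $k=0$ and $|R|$ drops by $2$. For a commutation, $k=2$, the
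cost of the double drops by $4$, and $|R|$ grows by $2$.

\item \emph{The wire $e$ joins two $a$-fans of $C$ through a bare wire of $R$.}
Here $k=0$. Move that wire into $C$ and annihilate the fans. The old double
reduces to the new one by two annihilations, so $\Phi$ is unchanged.

\item \emph{The wire $e$ joins an $a$-fan $u$ of $C$ to a node $v$ of $R$.} This
is a commutation with $k=1$, and not a clash. Remove $v$ and $e$ from the graph
along with $u$, and put the four new nodes in $C$. In the old double, $u$ faces a
border fan. In the new double, each of the two copies of $u$ faces a border fan.
Annihilating these pairs gives the same graph in both cases: for $\eps=0,1$, a
copy of $v$ has its principal port on auxiliary wire $\eps$ of $u$, and its
auxiliary ports on copy $\eps$ of the rest of $R$. So the new double is tame, with
the same normal form and the same cost as the old one, while $|R|$ drops by $1$.
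\end{enumerate}
This proves the claim.

Now start from the splitting in the statement. Every reduction from $C[R]$ avoids
clashes and has total cost at most $\Phi$, hence at most $\Phi$ commutations.
Since annihilations shrink the graph, the reduction is finite. So $C[R]$ is tame
and $w_i(C[R])\le\Phi$. Its normal form $H$ has a splitting $C'[R']$. By
Lemma~\ref{lem:unfold}(1) we have $H\approx C'[D_aR']\to^*K$, and
Lemma~\ref{lem:unfold}(3) gives $H\approx K$.
\end{proof}

It now suffices to read the level-by-level reduction backwards.

\begin{proposition}\label{prop:transfer}
With the notation of Proposition~\ref{prop:girard}, the graph $\T(N)$ is tame, and
\[
c(\T(N))\le\sum_{i<d}2^is_i,\qquad\nf(\T(N))\approx\T(N_{d+1}).
\]
\end{proposition}
\begin{proof}
Let $G_i=\T(N_i)$. The graph $G_{d+1}$ is normal, so it is tame and
$c(G_{d+1})=0$. Go backwards through the steps of round $i$. Cases (T1) and (T2)
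preserve tameness, the normal form and $w_i$. By Lemma~\ref{lem:main}, case (T3)
preserves tameness and the normal form up to $\approx$, and increases $w_i$ by at
most the size of the box. With (\ref{eq:cw}) we get
\[
c(G_i)\le w_i(G_i)\le w_i(G_{i+1})+s_i\le2c(G_{i+1})+s_i.
\]
The result follows by taking $i=d,\dots,0$.
\end{proof}

\begin{theorem}[Complexity]\label{th:complexity}
For each $d$ let $e_d(x)=2^{d+1}f^d(x)$, which is a polynomial for \LAL\ and an
elementary function for \EAL. Let $N$ be a proof-net of depth $d$ of that logic,
with any labelling compatible with depths. Then every reduction from $\T(N)$ has
at most $e_d(|N|)$ steps, and every graph in it has at most $e_d(|N|)$ nodes.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:order} there are at most $c=c(\T(N))$ commutations. A
commutation adds two nodes and an annihilation removes two. So the size never
exceeds $|N|+2c$, and there are at most $|N|/2+c$ annihilations. Length and size
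are thus both at most
\[
|N|+2c\le|N|+\sum_{i<d}2^{i+1}s_i\le2^{d+1}f^d(|N|).\qedhere
\]
\end{proof}

For instance, binary words have \LAL\ proof-nets of bounded depth and linear size.
A fixed \LAL\ program applied to a word therefore normalises in a number of
interactions polynomial in the length of the word.

\section{Soundness}

\subsection{The Read-back Procedure}

For a port $x$ of $\U(G)$, we build a syntax tree $\tr(x)$ according to the port
to which $x$ is linked.
\begin{itemize}
\item If it is the principal port of a $\lambda$-node $w$, the tree is an
abstraction marked $w$. Its body is the tree of the body port of $w$.
\item If it is the result port of an $@$-node $w$, the tree is the application of
the tree of the principal port of $w$ to the tree of its argument port.
\item If it is the variable port of a $\lambda$-node $w$, the tree is a leaf
marked $w$.
\item If it is a copy of the free port of a variable $z$, the tree is the leaf $z$.
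\end{itemize}
An occurrence of a variable and its binder may be marked by different copies of
one $\lambda$-node, so the marks cannot serve as names. We use heights instead, a
device related to the canonical names of \cite{SP10}. Let $h(w)$ be the height of
the tree of the body port of $w$, and let $\xi_0,\xi_1,\dots$ be fresh variables.

\begin{definition}[Read-back]
The term $\RB(G)$ is the tree of the root, taken with the zero context, in which
each abstraction or leaf marked $w$ is given the variable $\xi_{h(w)}$. If one of
the trees needed is undefined or infinite, $\RB(G)$ is some fixed term.
\end{definition}

The trees are computed by moving a token in the finite graph $G$, and no redex is
fired. The proofs below show that the default value is never used on the normal
forms we consider. By construction, $G\approx H$ implies $\RB(G)=\RB(H)$.

\subsection{Correctness of the Read-back}

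\begin{lemma}\label{lem:readback}
If $N$ represents $t$, then $\RB(\T(N))=t$.
\end{lemma}
\begin{proof}
Apply the four clauses to $\T(N)$ itself, starting at the root and giving each
$\lambda$-node $v$ its own variable $y_v$. The traversal runs against the
orientation of the edges, so it always crosses fans from an auxiliary port to the
principal one. It produces $t$, by induction on the derivation: an axiom gives a
variable, $R_\lin$ adds an abstraction, the cut rule, $L_\lin$ and $X$ perform the
substitutions displayed in Figure~\ref{fig:rules}, and the other rules do nothing.

Since this traversal has no choice to make at a fan, it follows the same route
whatever context it carries. So $h(v,\sigma)$ is the height of the body of
$\lambda y_v$ in $t$, for every $\sigma$. Thus $\RB(\T(N))$ is $t$ with each bound
variable renamed after the height of the body of its binder. Nested abstractions
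have different heights, so this renaming captures nothing.
\end{proof}

\begin{theorem}[Soundness]\label{th:sound}
With the translation $\T$ and the read-back $\RB$, Lamping's abstract algorithm is
sound for the terms typable in \EAL\ or \LAL.
\end{theorem}
\begin{proof}
Let $N$ represent $t$, and let $\T(N)$ reduce to a normal form $H$. By
Lemma~\ref{lem:order} and Proposition~\ref{prop:transfer}, $H\approx\T(N')$ for a
cut-free reduct $N'$ of $N$. By Fact~\ref{fact:sr}, $N'$ represents a term $u$ with
$t\to_\beta^*u$. Lemma~\ref{lem:readback} gives $\RB(H)=\RB(\T(N'))=u$. Finally $u$
is normal, because a redex in $\RB(H)$ would come from a $\beta$-link of $\U(H)$.
\end{proof}

\section{Completeness}

\begin{theorem}[Completeness]
With the translation $\T$ and the read-back $\RB$, Lamping's abstract algorithm is
complete for the terms typable in \EAL\ or \LAL.
\end{theorem}
\begin{proof}
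Let $t$ have normal form $u$. Any translation of $t$ reaches a normal form $H$, by
Theorem~\ref{th:complexity}. By Theorem~\ref{th:sound}, $\RB(H)$ is a normal form
of $t$, and so equals $u$ by the Church--Rosser theorem.
\end{proof}

\section{Conclusions}

The bounds and the correctness of the abstract algorithm both follow from
comparing a graph with its double. Stratification supplies the hypothesis of that
comparison, since a box contains no fan of the level of the fan that copies it.
The difference between \LAL\ and \EAL\ plays no part on the side of sharing graphs
and appears only in Girard's count. The factor $2^d$ comes from using
(\ref{eq:cw}) once per level, and we do not know whether it can be removed.

\end{document}
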